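\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EF}{\mathbb{E}_{\backslash F}}
\newcommand{\tran}{^{\mathsf{T}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\teach}{\theta_{\mathrm{teach}}}
\newcommand{\out}{\theta_{\mathrm{out}}}
\newcommand{\gerr}{\mathcal{E}_{\mathrm{gen}}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Universality Laws for Learning with Random Features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
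\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu and Lu that a nonlinear random feature
model and its linear Gaussian surrogate have the same asymptotic training and
generalization errors. The theorem is obtained in full, with its original error
bound, under weaker smoothness assumptions. We interpolate between the two models
and apply Gaussian integration by parts directly to the optimal value. The
resulting error is controlled for all bounded weight vectors at once, by a union
bound over a discrete cube. No Lindeberg swapping, approximation of the
optimization problem, or preliminary central limit theorem is needed.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Suppose we observe $n$ inputs $g_t\in\R^d$ with labels
\[
y_t=\teach(s_t),\qquad s_t=\xi\tran g_t,
\]
where $\xi\in\R^d$ is a teacher vector. Each input is turned into a regressor
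$r_t\in\R^p$, and we write $R=[r_1,\dots,r_n]\tran$. Given a loss $\ell$ and a
regularizer $h$, the learned weight vector is
\begin{equation}\label{eq:training}
w_R^*=\operatorname*{arg\,min}_{w\in\R^p}\
\sum_{t=1}^n\ell\big(r_t\tran w/\sqrt p;\,y_t\big)+\sum_{j=1}^p h(w_j).
\end{equation}
The \emph{training error} is the optimal value divided by $p$. For an output
function $\out$, the \emph{generalization error} is the average over a fresh sample
\[
\gerr(R)=\E_{\rm new}\big[y_{\rm new}-\out(r_{\rm new}\tran w_R^*/\sqrt p)\big]^2 .
\]
The random feature model \cite{RR} uses the regressors
\[
a_t=\sigma(F\tran g_t),
\]
where $F=[f_1,\dots,f_p]\in\R^{d\times p}$ is a random matrix and the activation
$\sigma$ acts entrywise. The entries of $a_t$ are neither Gaussian nor
independent, which makes \eqref{eq:training} hard to analyze directly.

\subsection{The Gaussian Equivalence Theorem}

Let $\sigma$ be odd. With $z\sim\cN(0,1)$, put $\mu_1=\E[z\sigma(z)]$ and
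$\mu_2=(\E\sigma^2(z)-\mu_1^2)^{1/2}$. The linear Gaussian model keeps the labels
and uses the regressors
\[
b_t=\mu_1F\tran g_t+\mu_2z_t,
\]
where the $z_t\sim\cN(0,I_p)$ are independent of each other and of everything
else. Given $F$, their covariance is $\Sigma=\mu_1^2F\tran F+\mu_2^2I_p$. Let $A$
and $B$ be the matrices with rows $a_t\tran$ and $b_t\tran$.

That $A$ and $B$ lead to the same errors in high dimensions was known for ridge
regression \cite{MM} and conjectured more widely \cite{Gerace,Goldt}. Hu and Lu
\cite{HL} proved it for smooth convex losses and strongly convex regularizers.

\subsection{Main Contributions}

This paper gives a simpler proof of their result. We work under the following
assumptions.

\begin{enumerate}[label={(A.\arabic*)},leftmargin=3.5em]
\item\label{a:first} The inputs $g_t$ are i.i.d.\ $\cN(0,I_d)$.
\item As $d\to\infty$, $n/d\to\alpha\in(0,\infty)$ and $p/d\to\eta\in(0,\infty)$.
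\item $\xi$ is a deterministic unit vector.
\item\label{a:loss} As a function of $x$, the loss $\ell(x;y)$ is nonnegative,
convex and $C^2$. There are constants $C,K$ such that $\ell(x;\teach(s))$ and its
first two $x$-derivatives are at most $C(1+|x|+|s|)^K$ in absolute value.
\item\label{a:reg} $h$ is $C^2$, and $h''\ge\lambda>0$.
\item\label{a:act} $\sigma$ is odd, and $\sigma'$ is bounded and Lipschitz.
\item $\teach$ and $\out$ are measurable and of polynomial growth, and $\out$ is
continuous outside a finite set.
\item\label{a:last} The columns $f_j$ are i.i.d.\ $\cN(0,I_d/d)$ and independent
of the inputs.
\end{enumerate}

\begin{rem}
The hypotheses of \cite{HL} imply these. That paper also bounds the third
derivatives of $\ell$, $h$ and $\sigma$, and its conditions on $\ell$ give
\ref{a:loss} by Taylor's theorem. Third derivatives play no role here.
\end{rem}

As in \cite{HL}, the theorem concerns a perturbed optimal value. Write
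$\ell_t(x)=\ell(x;y_t)$ and
\begin{gather*}
\Phi_R(\tau_1,\tau_2)=\inf_{w\in\R^p}L(w),\qquad
L(w)=\sum_{t=1}^n\ell_t\big(r_t\tran w/\sqrt p\big)+V(w),\\
V(w)=\sum_{j=1}^ph(w_j)+\tau_1w\tran\Sigma w+\tau_2\sqrt p\,\mu_1\xi\tran Fw,
\end{gather*}
where
\begin{equation}\label{eq:tau}
|\tau_1|\le\tau^*:=\frac{\lambda/4}{\mu_1^2(1+2\sqrt\eta)^2+\mu_2^2},
\qquad|\tau_2|\le1 .
\end{equation}

\begin{thm}[Hu and Lu]\label{thm:main}
Assume \ref{a:first}--\ref{a:last} and \eqref{eq:tau}. For all
$\varepsilon\in(0,1)$, $c\in\R$ and $p\ge1/\varepsilon^2$,
\begin{equation}\label{eq:main}
\P\big(|\Phi_A(\tau_1,\tau_2)/p-c|\ge2\varepsilon\big)\le
\P\big(|\Phi_B(\tau_1,\tau_2)/p-c|\ge\varepsilon\big)
+\frac{\polylog p}{\varepsilon\sqrt p},
\end{equation}
and the same holds with $A$ and $B$ exchanged. In particular,
$\Phi_A(\tau_1,\tau_2)/p\to c$ in probability if and only if
$\Phi_B(\tau_1,\tau_2)/p\to c$ in probability.
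\end{thm}

The consequence for the generalization error needs one more assumption.

\begin{enumerate}[label={(A.\arabic*)},leftmargin=3.5em,start=9]
\item\label{a:gen} On the range \eqref{eq:tau}, $\Phi_B(\tau_1,\tau_2)/p$
converges in probability to a deterministic limit $q^*(\tau_1,\tau_2)$. The
derivatives $\rho^*=\partial_{\tau_1}q^*(0,0)$ and
$\pi^*=\partial_{\tau_2}q^*(0,0)$ exist, and $\rho^*\ne0$.
\end{enumerate}

\begin{prop}[Hu and Lu]\label{prop:gen}
Under \ref{a:first}--\ref{a:gen}, both $\gerr(A)$ and $\gerr(B)$ converge in
probability to $\E[\teach(s)-\out(X^*)]^2$, where $(s,X^*)$ is a centered Gaussian
pair with variances $1$ and $\rho^*$ and covariance $\pi^*$.
\end{prop}

The proof rests on one observation. Along a path from $A$ to $B$, integration by
parts produces one error matrix $D_t$ for each sample, and this matrix is tested
against vectors that depend on all the data. For fixed sign vectors
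$v,v'\in\{\pm1\}^p$, the quantity $v\tran D_tv'$ has order $\sqrt p$, up to
logarithms. For a single sample we cannot afford a union bound over the $4^p$
pairs $(v,v')$. For the sum $\sum_t|v\tran D_tv'|$ over $n\asymp p$ independent
samples, the same union bound costs only a constant factor. So we never need to
describe how the minimizer or the Hessian depends on a given sample. Crude bounds
on sizes are enough.

\subsection{Related Work}

The proof in \cite{HL} replaces the rows of $A$ one at a time. Each step is
analyzed through a quadratic surrogate problem, whose accuracy requires
third-order leave-one-out estimates. The step is then completed with Moreau
envelopes, concentration of quadratic forms, and a quantitative version of the
central limit theorem of Goldt \emph{et al.} \cite{Goldt}. None of these is an
ingredient of our proof. The approach of \cite{HL} has been extended to nonsmooth
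regularizers \cite{Bosch} and, with a Malliavin--Stein central limit theorem, to
quadratic scalings \cite{Wen}.

The closest alternative is the proof of Montanari and Saeed \cite{MS}, which also
covers nonconvex problems. It uses a trigonometric interpolation, a smoothed
minimum, and a polynomial approximation for the resulting Gibbs averages. Their
universality theorem takes a central limit theorem over the constraint set as a
hypothesis. To apply it here one must still prove that hypothesis and locate the
minimizer, and the conclusion is a limit statement without the rate in
\eqref{eq:main}. Interpolation has also been used for Gaussian equivalence in
Bayesian learning \cite{CTB}, and to compare non-Gaussian risk minimization with a
one-sample surrogate \cite{ZLTL}.

Our tools are not new. Stein kernels for functions of Gaussian vectors come from
Chatterjee \cite{Ch} and from Nourdin and Peccati \cite{NP}. They were combined
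with interpolation to compare maxima and free energies in \cite{NPV}, and min-max
values in \cite{PT}. Our treatment of the inverse Hessian is the randomization
device used for semidefinite relaxations; see, \emph{e.g.}, \cite{NRT}. From
\cite{HL} we keep the admissible set, the conditioning on the teacher direction,
and the use of test functions and of the parameters $\tau_1,\tau_2$. We also keep
their idea of bounding one weight by deleting its feature, which belongs to the
leave-one-out method \cite{EK}. Everything taken from \cite{HL} is proved again
below. What we add is the uniform bound \eqref{eq:Delta} and its use with the
exact Hessian \eqref{eq:hess} of the optimal value.

\subsection{Paper Outline}

Section~\ref{sec:proof} deduces the main results from two lemmas. The first is an
interpolation formula, proved in Section~\ref{sec:stein}. The second bounds the
minimizer and is proved in the appendix, which also states the textbook facts
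(F1)--(F4) that we use. Section~\ref{sec:concl} comments on the assumptions.

\section{Proof of the Main Results}\label{sec:proof}

\emph{Notation}: We drop $\tau_1,\tau_2$ from $\Phi_R$. The letter $C$ denotes a
positive constant, which may change between occurrences. It depends only on the
data in the assumptions, as do the constants in $O(\cdot)$. A quantity bounded by
$C(1+\log p)^C$ is written $\polylog p$. We may assume that $p$ is large, since
\eqref{eq:main} is trivial for bounded $p$. We write $\|\cdot\|$ for the Euclidean
and spectral norms, $\langle X,Y\rangle=\Tr(X\tran Y)$, and $\EF$ for expectation
with $F$ held fixed. The gradient and Hessian with respect to the row $r_t$ are
$\nabla_t$ and $\nabla_t^2$.

\subsection{The Admissible Set of Feature Matrices}

Put $f_0=\xi$ and $\delta=(\log p)/\sqrt p$, and let
\[
\cA=\Big\{F:\ \|F\|\le1+2\sqrt\eta,\ \
\max_{0\le i,j\le p}\big|f_i\tran f_j-\ind_{i=j}\big|\le\delta\Big\}.
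\]
By (F4) and a union bound, $\P(\cA^c)\le C/p$. Whenever $\|F\|\le1+2\sqrt\eta$,
condition \eqref{eq:tau} gives $\|2\tau_1\Sigma\|\le\lambda/2$. Then $V$ and $L$
are $\lambda/2$-strongly convex, so $L$ has a unique minimizer $w^*$, and
\begin{equation}\label{eq:sc}
\|w^*-v\|\le\tfrac2\lambda\|\nabla L(v)\|\qquad\text{for all }v\in\R^p.
\end{equation}

\subsection{Test Functions}

Theorem~\ref{thm:main} will follow from this estimate, for bounded $\varphi\in C^2$
with bounded first and second derivatives:
\begin{equation}\label{eq:test}
\Big|\E\big[\ind_\cA\,\varphi(\Phi_A/p)\big]-\E\big[\ind_\cA\,\varphi(\Phi_B/p)\big]\Big|
\le\Big(\|\varphi'\|_\infty+\frac{\|\varphi''\|_\infty}p\Big)\frac{\polylog p}{\sqrt p}.
\end{equation}

\subsection{The Interpolation Method}

Let $\chi(x)=\sigma(x)-\mu_1x$ be the nonlinear part of the activation. For
$\omega\in[0,\pi/2]$, set
\begin{equation}\label{eq:path}
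\sigma_\omega(x)=\mu_1x+(\cos\omega)\chi(x),\qquad
r_t=\sigma_\omega(F\tran g_t)+(\mu_2\sin\omega)z_t .
\end{equation}
Thus $R=A$ at $\omega=0$ and $R=B$ at $\omega=\pi/2$. The labels do not move. The
bounds in the next two lemmas are uniform in $\omega$.

\begin{lem}\label{lem:interp}
Fix $F\in\cA$. There are random vectors $m_t\in\R^p$ and random matrices
$D_t=D_t(\omega)\in\R^{p\times p}$ with the following properties. Let
$\Psi=\Psi(R;s_1,\dots,s_n)$ be measurable and $C^2$ in $R$, and suppose that
$\Psi$ and its first two $R$-derivatives have polynomial growth. Then
\begin{equation}\label{eq:interp}
\frac{d}{d\omega}\EF\Psi=-\sin\omega\sum_{t=1}^n
\EF\big[m_t\tran\nabla_t\Psi+\langle D_t,\nabla_t^2\Psi\rangle\big].
\end{equation}
Moreover,
\begin{equation}\label{eq:mD}
\|m_t\|_\infty\le C\delta^2(1+s_t^2),\qquad\|D_t\|\le C,
\end{equation}
and
\begin{equation}\label{eq:Delta}
\Delta:=\max_{v,v'\in[-1,1]^p}\sum_{t=1}^n|v\tran D_tv'|
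\qquad\text{satisfies}\qquad\EF\Delta^2\le Cp^3(\log p)^6 .
\end{equation}
\end{lem}

When no argument is shown, $\ell_t'$ and $\ell_t''$ are evaluated at
$r_t\tran w^*/\sqrt p$.

\begin{lem}\label{lem:size}
Let
$\Lambda=1+\|w^*\|_\infty+\max_t\big(|s_t|+\|r_t\|/\sqrt p+|\ell_t'|+\ell_t''\big)$.
Then $\E[\ind_\cA\Lambda^{12}]\le\polylog p$.
\end{lem}

We now prove \eqref{eq:test}. Fix $F\in\cA$, and write $\Phi=\Phi_R$, $w=w^*$ and
$H=\nabla^2L(w^*)\succeq\frac\lambda2I$. Apply the implicit function theorem to the
equation $\nabla L(w)=0$. It shows that $w$ is a $C^1$ function of $R$, with
\[
\frac{\partial w}{\partial r_t}=-\frac{H^{-1}J_t}{\sqrt p},\qquad
J_t=\ell_t'I+\frac{\ell_t''}{\sqrt p}\,r_tw\tran .
\]
Since $w$ is stationary, $\nabla_t\Phi=\ell_t'w/\sqrt p$. Hence $\Phi$ is $C^2$ in
$R$, and $p\nabla_t^2\Phi=\ell_t''ww\tran-J_t\tran H^{-1}J_t$. Expanding the
product gives
\begin{equation}\label{eq:hess}
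p\,\nabla_t^2\Phi=\beta_t\,ww\tran-(\ell_t')^2H^{-1}
-\ell_t'\ell_t''\,(q_tw\tran+wq_t\tran),
\end{equation}
where $q_t=H^{-1}r_t/\sqrt p$ and
$\beta_t=\ell_t''-(\ell_t'')^2r_t\tran q_t/\sqrt p$. Note that
$\|q_t\|\le C\Lambda$ and $|\beta_t|\le C\Lambda^4$.

We pair each term of \eqref{eq:hess} with $D_t$ and sum the absolute values over
$t$. This step is deterministic. By the definition of $\Delta$, the first term
contributes at most $C\Lambda^4\|w\|_\infty^2\Delta\le C\Lambda^6\Delta$. For the
second term, freeze the data and draw an auxiliary vector $v\sim\cN(0,H^{-1})$.
Its entries have variance at most $2/\lambda$, so
\[
\sum_t|\langle D_t,H^{-1}\rangle|=\sum_t|\E_v\,v\tran D_tv|
\le\Delta\,\E_v\|v\|_\infty^2\le C\Delta\log p .
\]
The third term contributes at most
$2\Lambda^2\sum_t\|D_t\|\|q_t\|\|w\|\le C\Lambda^4p^{3/2}$. Altogether,
\begin{equation}\label{eq:b1}
\sum_t|\langle D_t,\nabla_t^2\Phi\rangle|\le C\Lambda^6\,\frac{\Delta\log p+p^{3/2}}p .
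\end{equation}
From $\nabla_t\Phi=\ell_t'w/\sqrt p$ and \eqref{eq:mD} we also get
\begin{equation}\label{eq:b2}
\sum_t|(\nabla_t\Phi)\tran D_t\nabla_t\Phi|\le\frac{\Lambda^4\Delta}p,\qquad
\sum_t|m_t\tran\nabla_t\Phi|\le C\Lambda^4n\delta^2\sqrt p
\le C\Lambda^4\sqrt p\,(\log p)^2 .
\end{equation}

Now take $\Psi=\varphi(\Phi/p)$, so that
\[
\nabla_t\Psi=\frac{\varphi'}p\nabla_t\Phi,\qquad
\nabla_t^2\Psi=\frac{\varphi'}p\nabla_t^2\Phi
+\frac{\varphi''}{p^2}\nabla_t\Phi(\nabla_t\Phi)\tran .
\]
The growth condition of Lemma~\ref{lem:interp} holds because of \ref{a:loss}, the
bound $\|H^{-1}\|\le2/\lambda$, and \eqref{eq:sc} with $v=0$. Inserting
\eqref{eq:b1} and \eqref{eq:b2} into \eqref{eq:interp} yields
\[
\Big|\frac d{d\omega}\EF\varphi(\Phi/p)\Big|\le
C\Big(\|\varphi'\|_\infty+\frac{\|\varphi''\|_\infty}p\Big)
\frac{(\log p)^2}{p^2}\,\EF\big[\Lambda^6(\Delta+p^{3/2})\big].
\]
By the Cauchy--Schwarz inequality and the two lemmas,
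$\E[\ind_\cA\Lambda^6(\Delta+p^{3/2})]\le p^{3/2}\polylog p$. Integrating over
$\omega\in[0,\pi/2]$ and over $F\in\cA$ proves \eqref{eq:test}.

\subsection{Proof of Theorem~\ref{thm:main}}

Fix a smooth function $\varphi_0$ with
$\ind_{|x|\ge2}\le\varphi_0(x)\le\ind_{|x|\ge1}$. Applying \eqref{eq:test} to
$\varphi(x)=\varphi_0((x-c)/\varepsilon)$ gives
\[
\P(|\Phi_A/p-c|\ge2\varepsilon)\le\P(|\Phi_B/p-c|\ge\varepsilon)+\P(\cA^c)
+\Big(\frac1\varepsilon+\frac1{\varepsilon^2p}\Big)\frac{\polylog p}{\sqrt p}.
\]
Since $\varepsilon^2p\ge1$ and $\P(\cA^c)\le C/p$, this is \eqref{eq:main}. The
estimate \eqref{eq:test} is symmetric in $A$ and $B$, so the exchanged inequality
holds too. Letting $p\to\infty$ gives the last assertion.\qed

\subsection{Proof of Proposition~\ref{prop:gen}}

Let $R$ be $A$ or $B$, and let $w=w_R^*$. Put $\rho=w\tran\Sigma w/p$ and
$\pi=\mu_1\xi\tran Fw/\sqrt p$. Using $w$ as a candidate in the perturbed problem
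shows that, for $0<\tau\le\tau^*$,
\[
\frac{\Phi_R(\tau,0)-\Phi_R(0,0)}{p\tau}\le\rho\le
\frac{\Phi_R(0,0)-\Phi_R(-\tau,0)}{p\tau}.
\]
By \ref{a:gen} and Theorem~\ref{thm:main}, $\Phi_R/p\to q^*$ in probability in
both models. Sending $p\to\infty$ and then $\tau\to0$ gives $\rho\to\rho^*$ in
probability. Varying $\tau_2$ instead gives $\pi\to\pi^*$. With probability
tending to one we also have
\begin{equation}\label{eq:good}
F\in\cA,\qquad\|w\|_\infty\le p^{1/8},\qquad\|w\|\le C\sqrt p .
\end{equation}
The second bound comes from Lemma~\ref{lem:size}. The third comes from
\eqref{eq:energy} below and the law of large numbers.

The generalization error is a function of $(F,w)$. It therefore suffices to find
its limit along deterministic sequences that satisfy \eqref{eq:good} and
$(\rho,\pi)\to(\rho^*,\pi^*)$. Fix such a sequence and two numbers
$k_1,k_2\in\R$. Apply Lemma~\ref{lem:interp}, with fresh samples, to the real and
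imaginary parts of
\[
\Psi=\frac1n\sum_t\exp\big(\mathrm ik_1s_t+\mathrm ik_2\,r_t\tran w/\sqrt p\big).
\]
It shows that the characteristic functions of $(s_1,a_1\tran w/\sqrt p)$ and
$(s_1,b_1\tran w/\sqrt p)$ differ by at most
\[
C|k_2|\,\|w\|_\infty\delta^2\sqrt p
+Ck_2^2\,\|w\|_\infty^2\,\frac{\sup_\omega\EF\Delta}{np}\longrightarrow0 .
\]
The second pair is centered Gaussian with variances $1,\rho$ and covariance $\pi$.
So both pairs converge in law to $(s,X^*)$. Their moments of each order are
bounded, by (F3) and \eqref{eq:good}. Since $\rho^*\neq0$, the variable $X^*$
almost surely avoids the discontinuities of $\out$. This gives the claimed limit if
the function $\teach$ in the test error is bounded and continuous. In general,
approximate it by such a function in $L^2(\cN(0,1))$. By the triangle inequality,
the square root of the test error changes by at most the approximation error,
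uniformly in $p$.\qed

\section{A Stein Kernel for the Feature Model}\label{sec:stein}

This section proves Lemma~\ref{lem:interp}. The matrix $F\in\cA$ is fixed, and we
write $\E$ for $\EF$. The functions $\chi$ and $\sigma_\omega$ are odd, and their
derivatives are even, bounded and Lipschitz. The definitions of $\mu_1$ and
$\mu_2$ give, for $z\sim\cN(0,1)$,
\begin{equation}\label{eq:chi}
\E\chi'(z)=\E[z\chi(z)]=0,\qquad\E[\chi(z)\sigma_\omega(z)]=\mu_2^2\cos\omega .
\end{equation}

\subsection{Integration by Parts}

The teacher function need not be smooth, so we integrate by parts only in the
directions orthogonal to $\xi$. Let $P=I-\xi\xi\tran$ and $M=F\tran PF$, so that
$\|M\|\le C$. Let $g,g'\sim\cN(0,I_d)$ be independent, and put $s=\xi\tran g$. For
$u\in[0,1]$, the vector
\[
g^u=s\xi+P\big(ug+\sqrt{1-u^2}\,g'\big)
\]
is again standard Gaussian. Define
\begin{gather*}
m(s)=\E[\chi(F\tran g)\mid s],\qquad
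\psi(g)=\int_0^1\E_{g'}\chi'(F\tran g^u)\,du,\\
T(g)=\diag\big(\psi(g)\big)\,M\,\diag\big(\sigma_\omega'(F\tran g)\big).
\end{gather*}
Given $s$, the vector $Pg$ is standard Gaussian on $\xi^\perp$. Let
$W:\R^p\to\R$ be $C^1$, with a gradient of polynomial growth. The covariance
formula (F2) on $\xi^\perp$ and the chain rule give
\begin{equation}\label{eq:stein}
\E\Big[\big(\chi(f_i\tran g)-m(s)_i\big)\,W\big(\sigma_\omega(F\tran g)\big)\Bigm|s\Big]
=\sum_{j=1}^p\E\Big[T_{ij}(g)\,(\partial_jW)\big(\sigma_\omega(F\tran g)\big)\Bigm|s\Big].
\end{equation}
We take
\[
m_t=m(s_t),\qquad D_t=T(g_t)-(\mu_2^2\cos\omega)I .
\]
The growth assumption on $\Psi$ allows differentiation under the expectation, so
\[
\frac d{d\omega}\E\Psi=\sum_t\Big(-\sin\omega\;\E\big[\chi(F\tran g_t)\tran\nabla_t\Psi\big]
+\mu_2\cos\omega\;\E\big[z_t\tran\nabla_t\Psi\big]\Big).
\]
Condition on everything except $Pg_t$, and apply \eqref{eq:stein} to each entry
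of $\nabla_t\Psi$. The first expectation becomes
$\E[m_t\tran\nabla_t\Psi+\langle T(g_t),\nabla_t^2\Psi\rangle]$. Ordinary Gaussian
integration by parts turns the second into $\mu_2\sin\omega\,\E\Tr\nabla_t^2\Psi$.
This proves \eqref{eq:interp}.

The bound $\|D_t\|\le C$ is clear from the definition of $T$. To bound $m$, put
$\nu_i=\|Pf_i\|=1+O(\delta)$. Since $\E\chi(\nu_iz)=0$ and $\E\chi'(z)=0$,
\[
m(s)_i=\E_z\,\chi(sf_i\tran\xi+\nu_iz)
=\int_0^{sf_i\tran\xi}\E_z\big[\chi'(x+\nu_iz)-\chi'(z)\big]\,dx .
\]
The interval has length at most $\delta|s|$, and the integrand is
$O(\delta|s|+\delta)$. This proves \eqref{eq:mD}.

\subsection{The Mean of the Kernel}

We claim that
\begin{equation}\label{eq:mean}
\|\E D_t\|\le C(\delta+p\delta^3)\le C(\log p)^3/\sqrt p .
\end{equation}
For the diagonal entries, take $W(x)=x_i$ in \eqref{eq:stein}. Using
\eqref{eq:mD}, then $\|f_i\|=1+O(\delta)$ and \eqref{eq:chi}, we get
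\[
\E T_{ii}=\E\big[\chi(\|f_i\|z)\,\sigma_\omega(\|f_i\|z)\big]+O(\delta^2)
=\mu_2^2\cos\omega+O(\delta).
\]
For $i\ne j$ we have $M_{ij}=O(\delta)$ and
\[
\E T_{ij}=M_{ij}\int_0^1\E\big[\chi'(f_i\tran g^u)\,\sigma_\omega'(f_j\tran g)\big]\,du .
\]
The two arguments are jointly Gaussian, with variances $1+O(\delta)$ and covariance
$(f_i\tran\xi)(f_j\tran\xi)+uM_{ij}=O(\delta)$. Both functions are even and
bounded. By (F1), the integrand is therefore $e_i\tilde e_j+O(\delta^2)$, where
\[
e_i=\E\chi'(\|f_i\|z)=O(\delta),\qquad\tilde e_j=\E\sigma_\omega'(\|f_j\|z)=O(1).
\]
Thus $\E D_t$ differs from $\diag(e)M\diag(\tilde e)$, which has norm $O(\delta)$,
by a matrix with diagonal entries $O(\delta)$ and off-diagonal entries
$O(\delta^3)$. This proves \eqref{eq:mean}.

\subsection{A Union Bound over the Cube}

A multilinear form attains its maximum over a cube at a vertex. Hence
\[
\Delta=\max\Big\{\sum_t\zeta_t\,v\tran D_tv':\
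\zeta\in\{\pm1\}^n,\ v,v'\in\{\pm1\}^p\Big\}.
\]
Fix $\zeta,v,v'$. With $\circ$ denoting the entrywise product,
\[
v\tran T(g)v'=\big(v\circ\psi(g)\big)\tran M\big(v'\circ\sigma_\omega'(F\tran g)\big).
\]
Both vectors in parentheses have norm at most $C\sqrt p$. Both are $C$-Lipschitz
in $g$, because $\chi'$ and $\sigma_\omega'$ are Lipschitz, $\|F\|\le C$, and
$g\mapsto g^u$ is $1$-Lipschitz. So $v\tran T(g)v'$ is $C\sqrt p$-Lipschitz in $g$,
and $\sum_t\zeta_tv\tran D_tv'$ is $C\sqrt{np}$-Lipschitz in $(g_1,\dots,g_n)$. By
\eqref{eq:mean}, its mean is at most $np\|\E D_1\|\le Cp^{3/2}(\log p)^3$.
Gaussian concentration (F3) and a union bound give, for $x\ge0$,
\[
\P\big(\Delta\ge Cp^{3/2}(\log p)^3+x\bigm|F\big)\le2^{n+2p+1}\exp\Big(-\frac{x^2}{Cnp}\Big).
\]
Since $n\asymp p$, the right side is at most $\exp(-x^2/(2Cnp))$ once $x$ exceeds
a constant multiple of $p^{3/2}$. Integrating the tail gives \eqref{eq:Delta} and
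completes the proof of Lemma~\ref{lem:interp}.\qed

\section{Conclusion and Final Remarks}\label{sec:concl}

The universality theorem of Hu and Lu follows from one integration by parts, one
union bound, and a bound on the size of the minimizer. The proof also shows where
the assumptions enter.

\emph{Nonsmooth regularizers.} The constants in \eqref{eq:test} depend on $h$ only
through $\lambda$ and a bound on $|h'(0)|$. Let $h:\R\to\R$ be any
$\lambda$-strongly convex function. Its mollifications satisfy \ref{a:reg}, have
uniformly bounded slope at $0$, and converge to $h$ locally uniformly. On $\cA$
their minimizers stay in the ball \eqref{eq:energy}, so the optimal values
converge. Hence \eqref{eq:test} and Theorem~\ref{thm:main} hold for $h$, with the
same rate.

\emph{Activations and feature matrices.} Like \cite{HL}, we use the oddness of
$\sigma$, and we do so in both lemmas. Lemma~\ref{lem:interp} holds for every
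deterministic $F\in\cA$. Apart from the estimate of $\P(\cA^c)$, the randomness of
$F$ is used only to bound $\|w^*\|_\infty$ in Step~3 below.

\appendix

\subsection{Standard Gaussian Facts}

For (F1) and (F2) see \cite{NP}, for (F3) see \cite{BLM}, and for (F4) see
\cite{Ver}. Below, $x$ and $x'$ are independent standard Gaussian vectors in the
same Euclidean space.

\begin{enumerate}[label={(F\arabic*)},leftmargin=3em]
\item If $X,Y$ are jointly Gaussian standard normal variables with correlation
$\gamma$, the orthonormal Hermite polynomials satisfy
$\E[H_j(X)H_k(Y)]=\gamma^k\ind_{j=k}$. Even functions have no component along
$H_1$. So for even bounded $U,W$,
\[
|\Cov(U(X),W(Y))|\le\gamma^2\|U\|_\infty\|W\|_\infty .
\]
\item If $U,W$ are $C^1$ and their gradients have polynomial growth, then
\[
\Cov(U(x),W(x))=\int_0^1\E\big[\nabla U(ux+\sqrt{1-u^2}\,x')\tran\nabla W(x)\big]\,du .
\]
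Indeed, in terms of Hermite coefficients the integrand is
$\sum_{k\ne0}|k|u^{|k|-1}\hat U_k\hat W_k$.
\item If $U$ is $\kappa$-Lipschitz, then
$\P(|U(x)-\E U(x)|\ge y)\le2e^{-y^2/(2\kappa^2)}$ for $y\ge0$. Hence
$\|U(x)-\E U(x)\|_{L^q}\le C\kappa\sqrt q$ for $q\ge1$.
\item An $N_1\times N_2$ matrix $X$ with i.i.d.\ $\cN(0,1)$ entries satisfies
$\P(\|X\|\ge\sqrt{N_1}+\sqrt{N_2}+y)\le2e^{-y^2/C}$ for $y\ge0$. By Bernstein's
inequality, $\P(|f_i\tran f_j-\ind_{i=j}|>y)\le2e^{-dy^2/C}$ for $0\le i,j\le p$
and $0\le y\le1$.
\end{enumerate}

\subsection{The $\ell_\infty$ Bound: Proof of Lemma~\ref{lem:size}}

Call a random variable $X$ \emph{tame on} an event $\cB$ if
$\|X\ind_\cB\|_{L^q}\le Cq^C$ for all $q\ge\log p$. The constant must not depend on
$p$, $\omega$, or any index carried by $X$. Sums and products of two tame variables
are tame. So is the maximum of $O(p)$ of them, since $p^{1/q}\le e$. Each fixed
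moment of $X\ind_\cB$ is at most $\polylog p$. It thus suffices to show that
$\Lambda$ is tame on $\cA$.

An odd function of a standard Gaussian vector has mean zero. Applying (F3)
conditionally therefore gives the following rule.

\begin{itemize}
\item[($*$)] Let $x$ be standard Gaussian and independent of $Y$, and let $\cB$
and $\kappa$ be determined by $Y$. Suppose that, on $\cB$, the function
$U(\cdot,Y)$ is odd and $\kappa$-Lipschitz, and $\kappa$ is tame. Then $U(x,Y)$ is
tame on $\cB$.
\end{itemize}

In Steps 1 and 2 we work on $\cB=\{\|F\|\le1+2\sqrt\eta\}$, which contains $\cA$.
By ($*$), every $s_t$ and every entry of $r_t$ is tame. Hence so are
$\|r_t\|/\sqrt p$ and, by \ref{a:loss}, $\ell_t(0)$.

\emph{Step 1: the Euclidean norm.} The loss is nonnegative, so
$V(w^*)\le L(w^*)\le L(0)=V(0)+\sum_t\ell_t(0)$. Strong convexity gives
$V(w^*)\ge V(0)-\|\nabla V(0)\|\|w^*\|+\frac\lambda4\|w^*\|^2$, and
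$\|\nabla V(0)\|\le C\sqrt p$. Therefore
\begin{equation}\label{eq:energy}
\|w^*\|^2\le C\Big(p+\sum_t\ell_t(0)\Big),
\end{equation}
and $\|w^*\|/\sqrt p$ is tame.

\emph{Step 2: deleting a sample.} Let $v$ minimize $L$ with its $t$th loss term
removed. Then $v$ does not depend on $(g_t,z_t)$, and $\|v\|/\sqrt p$ is tame by
Step~1. The variable $X=r_t\tran v/\sqrt p$ is an odd function of $(g_t,z_t)$ with
Lipschitz constant $C\|v\|/\sqrt p$, so it is tame by ($*$). Since
$\nabla L(v)=\ell_t'(X)r_t/\sqrt p$, inequality \eqref{eq:sc} gives
\[
\frac{|r_t\tran w^*|}{\sqrt p}\le|X|+\frac2\lambda\,|\ell_t'(X)|\,\frac{\|r_t\|^2}p .
\]
By \ref{a:loss} the right side is tame, and then so are $\ell_t'$ and $\ell_t''$.

\emph{Step 3: deleting a feature.} Fix $j$, and let $F_{-j}$ be $F$ without its
$j$th column. We work on $\cB_j=\{\|F_{-j}\|\le1+2\sqrt\eta\}$, which contains
$\cA$. Now let $v$ minimize $L$ subject to $v_j=0$. This is a problem of the same
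form with feature matrix $F_{-j}$. Steps 1 and 2, applied to it, show that
$\|v\|/\sqrt p$ and $\gamma_t=\ell_t'(r_t\tran v/\sqrt p)$ are tame on $\cB_j$.

Only the $j$th entry of $\nabla L(v)$ can be nonzero. So on $\cA$, inequality
\eqref{eq:sc} gives $|w_j^*|\le\frac2\lambda|h'(0)+U|$, where
\[
U=\frac1{\sqrt p}\sum_t\gamma_t\big[\sigma_\omega(g_t\tran f_j)+(\mu_2\sin\omega)z_{tj}\big]
+2\tau_1\mu_1^2\,f_j\tran Fv+\tau_2\mu_1\sqrt p\,\xi\tran f_j .
\]
Consider the standard Gaussian vector $x=(\sqrt d\,f_j,z_{1j},\dots,z_{nj})$, and
let $Y$ collect the inputs, the other features and the other noise entries. Then
$Y$ is independent of $x$, and it determines $\cB_j$, $v$, $Fv$ and the
$\gamma_t$. Let $G=[g_1,\dots,g_n]\tran$. On $\cB_j$, the variable $U$ is an odd
function of $x$ with Lipschitz constant at most
\[
C\Big[\Big(1+\frac{\|G\|}{\sqrt d}\Big)\max_t|\gamma_t|+\frac{\|v\|}{\sqrt p}+1\Big].
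\]
This constant is tame on $\cB_j$, using (F4) for $\|G\|$. By ($*$), $U$ is tame on
$\cB_j$, so $w_j^*$ is tame on $\cA$. Taking maxima over $j$ and $t$ shows that
$\Lambda$ is tame on $\cA$.\qed

\end{document}
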